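\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,hyperref}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\K}{\mathbb K}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cR}{\mathcal R}
\newcommand{\fX}{\mathfrak X}
\newcommand{\fz}{\mathfrak z}
\newcommand{\sT}{\mathsf T}
\newcommand{\eps}{\varepsilon}
\newcommand{\sm}[1]{\left(\begin{smallmatrix}#1\end{smallmatrix}\right)}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\ASL}{ASL}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\covol}{covol}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
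\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Optimal joint equidistribution of primitive rational points]{The optimal rate of joint equidistribution of primitive rational points on expanding horospheres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The primitive rational points of denominator $q$ on an expanding horosphere in $\SL_{d+1}(\Z)\backslash\SL_{d+1}(\R)$ give about $q^d$ points which equidistribute in a homogeneous space of dimension $N=d^2+2d-1$. For $d\ge11$ and every $k\ge1$, we prove that the error for $C^k$ test functions is $O(q^{-\min(kd/N,\,1-1/d)+\eps})$ and that this exponent cannot be improved. For $3\le d\le10$ we prove the same when $k\le d-2$, which includes the Lipschitz case. The proof combines a count of close pairs of points with an amplification at an auxiliary prime.
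\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

An effective equidistribution theorem bounds an error term by a norm of the test function times a power of a parameter. In homogeneous dynamics the norm typically involves many derivatives, and one seldom knows whether the power is the true one. We determine the true power, as a function of the number of derivatives, for primitive rational points on expanding horospheres. Their equidistribution was conjectured by Marklof, who proved it on average over the denominator \cite{Mar}, and Li \cite{Li} gave a rate for the averaged statement. Einsiedler, Mozes, Shah and Shapira \cite{EMSS} proved the conjecture by measure rigidity. Rates for a single denominator were found by Lee and Marklof \cite{LM} for $d=2$, and by El-Baz, Huang and Lee \cite{EHL} for $d\ge3$, in the notation that follows.

Let $\Gamma=\SL_{d+1}(\Z)$, and put
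\[
H=\left\{\begin{pmatrix}A&v\\0&1\end{pmatrix}:A\in\SL_d(\R),\ v\in\R^d\right\},\quad
n_+(x)=\begin{pmatrix}I_d&0\\{}^tx&1\end{pmatrix},\quad
D(q)=\begin{pmatrix}q^{1/d}I_d&0\\0&q^{-1}\end{pmatrix}.
\]
Let $\cR_q$ be the set of $r\in(\Z/q\Z)^d$ with $\gcd(r,q)=1$. For such $r$ the point $\Gamma n_+(r/q)D(q)$ lies in $\Gamma\backslash\Gamma H$, which carries an invariant probability measure $\mu_H$. The space $\Gamma\backslash\Gamma H\times\T^d$ has dimension
\[
N=d^2+2d-1 .
\]
For a function $f$ on it, let $\|f\|_{C_b^k}$ be the sum of the sup norms of its derivatives of order at most $k$, taken in a fixed basis of the Lie algebra of $H\times\R^d$. Set
\[
\mathcal E_q(f)=\frac1{\#\cR_q}\sum_{r\in\cR_q}f\Bigl(\Gamma n_+\Bigl(\frac rq\Bigr)D(q),\frac rq\Bigr)-\int f\,d\mu_H\,dx .
\]
The main theorem of \cite{EHL} gives $\mathcal E_q(f)\ll\|f\|_{C_b^k}q^{-\vartheta+\eps}$ with $\vartheta=\frac12-\frac{d^2(2k-2d+1)}{2k^2}$, for $k\ge2d^2-d+1$. El-Baz, Lee and Str\"ombergsson \cite{ELS} improved this to $\vartheta=\frac12$ for $k>\max(2d,\frac{d^2-1}2)$. After smoothing, their bound gives $\vartheta=1/\max(4d,d^2-1)$ for $k=1$. Define
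\[
\vartheta(d,k)=\min\Bigl(\frac{kd}N,\,1-\frac1d\Bigr)=
\begin{cases}kd/N&\text{if }k\le d,\\1-1/d&\text{if }k\ge d+1.\end{cases}
\]

\begin{theorem}\label{thm:main}
Let $d\ge3$ and $k\ge1$ be integers such that $d\ge11$ or $k\le d-2$. For every $\eps>0$ there is $c>0$ such that, for all $f\in C_b^k(\Gamma\backslash\Gamma H\times\T^d)$ and all $q\ge1$,
\[
|\mathcal E_q(f)|\le c\,\|f\|_{C_b^k}\,q^{-\vartheta(d,k)+\eps}.
\]
\end{theorem}

In every case covered, the exponent is optimal.

\begin{theorem}\label{thm:opt}
\textup{(i)} Let $d\ge3$ and $k\ge1$. For every $q$ there is $f\ne0$ with $|\mathcal E_q(f)|\gg_{d,k}\|f\|_{C_b^k}q^{-kd/N}$.

\textup{(ii)} Let $d\ge5$. There is a smooth compactly supported $f$ such that $|\mathcal E_q(f)|\asymp q^{-1+1/d}$ whenever $q$ is the $d$th power of a large prime.
\end{theorem}

\begin{remark}
Part (i) holds for any set of at most $q^d$ points. Thus for $k\le d-2$, and for $k\le d$ if $d\ge11$, no point set of the same size integrates $C^k$ functions better, up to $q^\eps$. The case $k=1$ says that for every $d\ge3$ the bounded Lipschitz distance to the limit measure is $q^{-d/N+o(1)}$.
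\end{remark}

\begin{remark}
We do not determine the exponent when $3\le d\le10$ and $k\ge d-1$. There Theorem \ref{thm:main} gives $d(d-2)/N$, which exceeds $\frac12$ when $d\ge6$. Also, our proof does not make $c$ computable, because Lemma \ref{lem:switch} uses the Brauer--Siegel theorem.
\end{remark}

The proof has three parts.
\begin{itemize}
\item In Section \ref{sec:pairs} we show that there are no more pairs of points at distance $q^{-d/N}$ than expected, up to $q^\eps$. Weil's bound for Kloosterman sums, used in \cite{EHL,ELS}, is too weak at this scale. We replace it by the divisor bound in a number field attached to the pair. The masses of conjugacy classes are bounded by unfolding a cyclic vector, as in \cite{JZ}, and by the filtration by kernels, as in \cite{Sch}.
\item In Section \ref{sec:harm} we iterate the Fourier expansion of \cite{Str,EHL} and sort functions by rank, in the spirit of Howe \cite{How}. This refines the bound of Clozel, Oh and Ullmo \cite{COU} for Hecke operators.
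\item In Section \ref{sec:main} we turn the pair count into equidistribution for functions of large rank, by averaging over a $p$-adic unipotent group. Playing a count against a spectral estimate goes back to Linnik and to Sarnak and Xue \cite{SX}, and the use of unipotent averages is modelled on \cite{Ven,LiMo}. Ranks one and two are treated by Poisson summation.
\end{itemize}
Theorem \ref{thm:opt} is proved in Section \ref{sec:opt}. For Hecke points alone, the related problem of almost-covering at the optimal scale was studied by Jana and Kamber \cite{JK} and by Assing and Jana \cite{AJ} through density theorems, which we do not use.

\section{Primitive rational points as lattice translates}\label{sec:grids}

We write $A\preceq B$ if $|A|\ll_\eps q^\eps B$ for every $\eps>0$. A quantity is \emph{negligible} if it is smaller than any prescribed power of $q$. Implied constants may depend on $d$ and $k$, we may take $q$ large, and $e(t)=e^{2\pi it}$. Put
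\[
X=q^{1/d},\qquad T_0=q^{d/N},\qquad \kappa=(d-1)N/d^2 .
\]
Then $d<\kappa<d+1<N/d$, so that
\begin{equation}\label{e:num}
T_0^d\le T_0^\kappa=X^{d-1},\qquad T_0^{d+1}\le q .
\end{equation}

A \emph{grid} is a translate $\Lambda+y$ of a unimodular lattice $\Lambda\subset\R^d$. Let $\fX_d$ be the space of grids, with its invariant probability measure. The map $\Gamma g\mapsto\{z:(z,1)\in g^{-1}\Z^{d+1}\}$ identifies $\Gamma\backslash\Gamma H$ with $\fX_d$. Our derivatives become derivatives along the action of $\ASL_d(\R)\times\R^d$, and $\Gamma n_+(r/q)D(q)$ becomes $\cA_{-r}$, where
\[
\cA_r=\Lambda_r+y_r=X^{-1}\{z\in\Z^d:r\cdot z\equiv1\bmod q\}.
\]
After reflecting the torus, we therefore have to study
\[
\nu_q(f)=\E_r f(\cA_r,r/q),
\]
where $\E_r$ is the mean over $\cR_q$. Since $\#\cR_q\ge q^d/\zeta(d)$, probabilities may be bounded by letting $r$ range over all residues. M\"obius inversion gives
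\begin{equation}\label{e:ram}
\E_r\,e\Bigl(\frac{\xi\cdot r}q\Bigr)\ll\sum_{b\mid\gcd(\xi,q)}\Bigl(\frac bq\Bigr)^d,
\qquad
\E_{u\equiv1\,(b)}\,e\Bigl(\frac{au}q\Bigr)\preceq\frac{b\gcd(a,q)}q\quad(b\mid q),
\end{equation}
where $u$ runs over units modulo $q$.

Call $f$ \emph{$T$-smooth} if $\|\cD f\|_\infty\ll_\cD T^{\deg\cD}$ for every monomial $\cD$ in the Lie algebra. We also write
\[
\|v\|_T=\sum_{\cD}T^{-\deg\cD}\|\cD v\|_2 ,
\]
summing up to a degree that is large in terms of $d$ and $\eps$ and may increase from line to line.

\begin{lemma}\label{lem:LP}
If $\|f\|_{C_b^k}\le1$, then $f=\sum_{T=1,2,4,\dots}T^{-k}f_T$, where $f_T$ is $T$-smooth.
\end{lemma}

\begin{proof}
Choose a test function $\psi$ on the Lie algebra with integral $1$ and vanishing moments of orders $1,\dots,k-1$. Let $S_Tf=\int\psi(\xi)f(\exp(\xi/T)\,\cdot)\,d\xi$. Taylor's formula gives $f-S_Tf\ll T^{-k}$. If $\deg\cD\ge k$, putting $k$ derivatives on $f$ and the others on the kernel gives $\cD S_Tf\ll T^{\deg\cD-k}$. Take $f_1=S_1f$ and $f_T=T^k(S_T-S_{T/2})f$. The derivatives of order less than $k$ are bounded by interpolation.
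\end{proof}

A vector of the dual lattice $\Lambda_r^*$ has the form $m=X^{1-d}\xi$ with $\xi\equiv ar\bmod q$, and then $e(m\cdot y_r)=e(a/q)$. Put $b(m)=\gcd(\xi,q)=\gcd(a,q)$.

\begin{lemma}\label{lem:count}
For every $M>0$ we have $\E_r\sum_{m\in\Lambda_r^*,\,0<|m|\le M}b(m)\preceq M^d$.
\end{lemma}

\begin{proof}
There are $O(M^dq^{d-1}b^{-d})$ vectors $m$ with $b(m)=b$. For each of them, $m\in\Lambda_r^*$ determines $r$ modulo $q/b$ up to a scalar. This event has probability $O((b/q)^{d-1})$.
\end{proof}

Expand $f(\Lambda+y,x)$ in the characters $e(m\cdot y+n\cdot x)$, with $m\in\Lambda^*$ and $n\in\Z^d$. Let $f^\circ$ be the term $m=n=0$, and let $f^\bullet$ be the sum of the terms with $m\ne0$ and $n\ne0$. Both are combinations of averages of $f$, so they are $T$-smooth if $f$ is.

\begin{lemma}\label{lem:mixed}
If $f$ is $T$-smooth, then $\nu_q(f-f^\circ-f^\bullet)\preceq T^d/q$.
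\end{lemma}

\begin{proof}
The coefficients are bounded and decay rapidly for $|m|+|n|>T$. Replace $r$ by $ur$, which does not change $\Lambda_r$, and average over units $u$. By \eqref{e:ram}, a term with $n=0$ gains $b(m)/q$, and Lemma \ref{lem:count} applies. A term with $m=0$ gains $\E_r\gcd(n\cdot r,q)/q\preceq\gcd(n)/q$, and $\sum_{0<|n|\le T}\gcd(n)\ll T^d$.
\end{proof}

\section{Counting close pairs}\label{sec:pairs}

Let $1\le T\le T_0$ be such that $\rho=T_0/T$ is an integer prime to $q$. Fix a factorisation $\rho=\rho_1\rho_2$ and a constant $C\ge1$.

A \emph{configuration} $c=(\Lambda,L,\theta)$ consists of lattices $L\subset\Lambda\subset\R^d$ and a linear map $\theta$ with $\theta L\subset\Lambda$. The \emph{mass} of a set of configurations is obtained by counting pairs $(L,\theta)$ and integrating over $\Lambda\in\GL_d(\R)/\GL_d(\Z)$. Call $c$ \emph{close} if $\|\theta\|\le C/T_0$, the map $h=1+\rho\theta$ has determinant $1$, and both $\Lambda/L$ and $\Lambda/hL$ are cyclic of order $q$.

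For a close configuration put $J=\Lambda+h\Lambda$. A \emph{solution} is a tuple $(r,r',y,x)$, where $r,r':\Lambda\to\Z/q\Z$ are surjections with kernels $L$ and $hL$, and
\begin{gather*}
h\bigl(r^{-1}(1)\bigr)+y=r'^{-1}(1),\qquad y\in\rho_1J,\qquad|y|\le CX/T,\\
qx\in\rho_2\Lambda^*,\qquad qx\equiv r'-r\bmod q,\qquad|x|\le C/T.
\end{gather*}
Let $\cN(c)$ be the number of solutions. We write $\lambda_i$ for successive minima.

\begin{proposition}\label{prop:pairs}
The integral of $\cN(c)$ over the close configurations with
\begin{equation}\label{e:trunc}
1\le\covol\Lambda\le2,\qquad(C\rho_1)^{-1}\le\lambda_1(\Lambda)\le\lambda_d(\Lambda)\le C\rho_2
\end{equation}
is $\preceq(q\rho)^d$.
\end{proposition}

Put
\[
Y=\frac X{T\rho_1},\qquad S=T\rho_2,\qquad P=q^{2d-2}T_0^{1-d^2},\qquad E=q\Bigl(\frac YS\Bigr)^d=\frac{q^2}{(TT_0)^d}.
\]
Here $P$ is the expected mass, $E$ is the expected number of solutions, and $PE=(q\rho)^d$. Under \eqref{e:trunc} we have $\lambda_d(\Lambda)\ll\min(Y,S)$.

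Let $q_0=[\Lambda\cap h^{-1}\Lambda:L]$, so that $[J:\Lambda]=q/q_0$. Given $y$, the coset $r^{-1}(1)$ lies in $\Lambda\cap h^{-1}(\Lambda-y)$, so there are at most $q_0$ choices of $(r,r')$. Then $x$ lies in a coset of $\rho_2\Lambda^*$, which leaves $O(1)$ choices under \eqref{e:trunc}. This gives the trivial bound
\begin{equation}\label{e:triv}
\cN(c)\ll qY^d=ES^d\le ET_0^d .
\end{equation}

\subsection{The mass of a conjugacy class}

In a close configuration, every eigenvalue $\lambda\ne0$ of $\theta$ has geometric multiplicity one. Indeed, all conjugates of $\lambda$ have modulus less than $1$, so $\lambda^{-1}$ vanishes modulo some prime ideal. Modulo that prime, the matrix of $1-\lambda^{-1}\theta$ in bases of $L$ and $\Lambda$ is that of the inclusion. This has corank at most one, because $\Lambda/L$ is cyclic.

\begin{lemma}\label{lem:mass}
Let $d\ge1$, $1\le q\le Q$ and $0<\delta\le1$. Let $\cO$ be a conjugacy class of rational $d\times d$ matrices whose nonzero eigenvalues have geometric multiplicity one. The configurations with $\covol\Lambda\asymp1$, $\lambda_1(\Lambda)\ge1/Q$, $[\Lambda:L]=q$, $\|\theta\|\le\delta$ and $\theta|_{\Lambda\otimes\Q}\in\cO$ have mass $\ll_\eps Q^\eps q^{d-1}\delta^{(\dim\cO)/2}$.
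\end{lemma}

\begin{proof}
Suppose first that $\theta$ has a cyclic vector. Represent $\cO$ by the companion matrix $\theta_0$ with ones on the subdiagonal and all other nonzero entries in the first row. Non-cyclic vectors lie in at most $d$ hyperplanes. Hence for a suitable $R\ll Q^{O(1)}$, each $\Lambda$ has $\gg R^d$ cyclic vectors of length at most $R$. Each of them is sent to $e_1$ by a unique isomorphism $(\Lambda\otimes\Q,\theta)\to(\Q^d,\theta_0)$.

Insert the factor $(\covol\Lambda)^{1+\eps}$ and drop the restrictions on $\Lambda$. The mass is then $\ll R^{-d}\prod_vI_v$, where
\[
I_v=\int_{\GL_d(\Q_v)}\phi_v(g\theta_0g^{-1})\,\phi_v'(ge_1)\,|\det g|_v^{1+\eps}\,dg .
\]
Here $\phi_\infty$ and $\phi_\infty'$ are the indicator functions of balls of radii $\delta$ and $R$. At a prime $\ell$, the function $\phi_\ell'$ is the indicator of $\Z_\ell^d$. Writing $q_\ell$ for the $\ell$-part of $q$, the value $\phi_\ell(A)$ is the number of sublattices $M\Z_\ell^d$ of index $q_\ell$ with $AM$ integral.

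Use the Iwasawa decomposition $g=kan$, in which Haar measure has density $\prod_{i<i'}|a_i/a_{i'}|$. The matrix $A=an\theta_0(an)^{-1}$ has subdiagonal entries $h_i=a_{i+1}/a_i$ and zeros below them. The entries $A_{ii'}$ with $2\le i\le i'$ are coordinates for $n$. For $a=1$ this change of variables preserves measure. Indeed, row $i+1$ of $An=n\theta_0$ expresses row $i$ of $n$, given the later rows, as an affine function of row $i+1$ of $A$ with determinant $\pm1$. Rescaling by $a$, we obtain
\[
I_v=\int\phi_v(A)\phi_v'(a_1e_1)\,|a_1|^{d+d\eps}\prod_{i<d}|h_i|^{\eps(d-i)}\;d^\times a_1\prod_{i<d}d^\times h_i\prod_{2\le i\le i'}dA_{ii'} .
\]
Thus $I_\infty\ll_\eps R^{d+d\eps}\delta^{d(d-1)/2}$.

Let $\ell\nmid q$. If $h_i$ is not a unit, then $A$ is block triangular modulo $\ell$, so the trace of its lower block takes at most $2^d$ values modulo $\ell$. Hence $I_\ell\le1+O_\eps(\ell^{-1-\eps})$.

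Let $\ell\mid q$, and take $M$ upper triangular with diagonal $(m_i)$. There are $\prod m_i^{d-i}$ such lattices. Integrality of $AM$ forces $|h_i|_\ell\le m_i$, and confines the $A_{ii'}$ to a set of measure $\prod m_i^{i-1}$. Hence $I_\ell\ll_\eps q_\ell^{d-1+O(\eps)}$. As $\dim\cO=d(d-1)$, this proves the cyclic case.

Otherwise $W=\ker\theta$ has dimension $i\ge1$, and we use induction on $d$. If $i=d$, we only have to count the $O(q^{d-1+\eps})$ sublattices $L$. Let $d'=d-i\ge1$, scale $\Lambda$ to be unimodular, and unfold the sum over $W$. Up to a rotation, $\Lambda=g\Z^d$ and $L=gM\Z^d$, where
\[
g=\begin{pmatrix}g_1&g_1u\\0&g_2\end{pmatrix},\qquad M=\begin{pmatrix}M_1&*\\0&M_2\end{pmatrix},\qquad g^{-1}\theta gM=\begin{pmatrix}0&B\\0&B'\end{pmatrix}.
\]
Here $B$ and $B'$ are integral, $u$ ranges over a torus, and $\omega=\det g_1=Q^{O(1)}$. The measure is $\omega^d\,d^\times\omega\,du$ times the invariant measures on the shapes of $g_1$ and $g_2$. Put $q_t=|\det M_t|$. The upper rows of $M$ can be chosen in $O(q_1^{d-1+\eps})$ ways. The upper right block of $\theta$ gives the condition
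\[
\|g_1(B+uB')(g_2M_2)^{-1}\|\le\delta .
\]

We claim that the mean number of such $B$, over $u$ and the shape of $g_1$, is bounded by a constant times the volume of this region. That volume is $\asymp\delta^{id'}\omega^{-d}q_2^i$.

To see this, choose the basis $M_2$ so that $B'=(0\ B_2')$ with $B_2'$ injective, and write $B=(B_1\ B_2)$ accordingly. After a rotation, $g_2M_2$ is block upper triangular. The map $u\mapsto uB_2'$ is a surjection of tori, so averaging over $u$ turns the sum over $B_2$ into an integral. The matrix $B_1$ is injective, because $W$ is the whole kernel. If $B_1$ has fewer than $i$ columns, the claim follows from the Siegel--Rogers formula \cite{Rog}. If $B_1$ is square, unfold its $\SL_i(\Z)$-orbits. There are $O(x^i)$ orbits with $|\det B_1|\le x$. The set $\{\|g\|\le t\}$ in $\SL_i(\R)$ has measure $O(t^{i(i-1)})$ and is empty for $t<1$. A dyadic sum over $x$ gives the claim.

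The normalised quotient lattice has $\lambda_1\gg Q^{-O(1)}$, and the class $\cO'$ induced on it satisfies $\dim\cO=\dim\cO'+2id'$. So the mass is
\[
\ll Q^\eps\sum_{q_1q_2=q}q_1^{d-1}\cdot\delta^{id'}q_2^i\cdot q_2^{d'-1}\delta^{(\dim\cO')/2},
\]
as required.
\end{proof}

\subsection{Averaging over a torus}

For a close configuration, the polynomial
\[
F(t)=q\det(1+t\theta)
\]
has integer coefficients, satisfies $F(0)=F(\rho)=q$, and has all its roots of modulus at least $T_0/C$. Suppose that $F_1$ is a nonconstant primitive irreducible factor of multiplicity one, with $q_1=F_1(0)>0$. Then $q_1\mid q$ and $q_1>1$. Write $\Lambda\otimes\Q=V'\oplus V''$ accordingly, so that $V'$ is a line over a number field $\K$. Put $d''=\dim V''$.

Let ideles $\tau$ of $\K$ act by multiplication on $V'$ and trivially on $V''$. Define $c_\tau$ by replacing $\Lambda$ and $L$ with $\tau_{\rm fin}^{-1}\Lambda$ and $\tau_{\rm fin}^{-1}L$, and the Euclidean norm with $|\tau_\infty\,\cdot\,|$. This is a mass-preserving action of the idele class group on the close configurations with polynomial $F$. It multiplies covolumes by $|\tau|$, and does not change the Euclidean lattice $\Lambda\cap V''$.

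\begin{lemma}\label{lem:switch}
Suppose that $c$ satisfies \eqref{e:trunc}. For $\frac14\le|\tau|\le4$, the lattice $\Lambda_\tau$ of $c_\tau$ has $\lambda_1\ge q^{-O(1)}$. The mean of $\cN(c_\tau)$ over these idele classes is
\[
\preceq ET_0^{d''}+(q/q_1)(X/T)^{d''}.
\]
\end{lemma}

\begin{proof}
Let $\chi$ be the characteristic polynomial of $q\theta$ on $V''$. If $z\in\Lambda_\tau\setminus V''$, the vectors $(q\theta)^i\chi(q\theta)z$ with $0\le i<d$ lie in $\Lambda_\tau\cap V'$, span $V'$, and have length at most $q^{O(1)}|z|$. Since $\covol(\Lambda_\tau\cap V')\ge q^{-O(1)}$, the first assertion follows.

Every lattice $\Delta\subset V'$ satisfies
\begin{equation}\label{e:index}
[\Delta+h\Delta:\Delta]\ge q_1>1 .
\end{equation}
Indeed, this index times $F_1(\rho t)/q_1$ has integer coefficients, and $F_1(\rho t)$ is primitive.

Let $y'$ and $x'$ be the components of a solution in $V'$ and its dual. Since $J=\Lambda+\Z y$, applying \eqref{e:index} to the projection of $\Lambda$ gives $y'\ne0$. It also gives $[J\cap V'':\Lambda\cap V'']\le q/(q_0q_1)$. If $x'=0$, then $r=r'$ on $\Lambda\cap V'$, so $h$ preserves $L\cap V'$, contrary to \eqref{e:index}. Thus $x'\ne0$.

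Identify $V'$ with $\K$ using a shortest vector of $\Lambda\cap V'$, and identify its dual with $\K$ by the trace. In a reduced basis, $q\theta$ is an integer matrix with entries at most $q^{O(1)}$. So there is an integer of size $q^{O(1)}$, divisible by $q\rho$ and by the absolute discriminant $D_\K$, away from which $\Lambda$ agrees with $O_\K\oplus(\Lambda\cap V'')$. Let $\Sigma$ consist of the infinite places and the places dividing this integer. Let $O_\Sigma$ be the ring of $\Sigma$-integers, and $\K_\Sigma=\prod_{v\in\Sigma}\K_v$. At finite places, normalise $d\tau$ and $d^\times\tau$ so that the integers and the units respectively have measure $1$.

Our set of idele classes has volume comparable to the class number times the regulator. This is $\gg_\eps D_\K^{1/2-\eps}$ by the Brauer--Siegel theorem \cite{Bra}.

Unfold the sum over $y'\in\K^\times$, so that $y'=1$ and $\tau$ ranges over ideles. Outside $\Sigma$, the conditions that involve $\tau$ say that $\tau$ defines an integral ideal of $O_\Sigma$ dividing $x'$. At the places of $\Sigma$, the elements $\tau$ and $x'/\tau$ lie in a box
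\begin{equation}\label{e:box}
|\cdot|_v\le B_v,\qquad\prod_{v\in\Sigma}B_v\le q^{O(1)}.
\end{equation}
So the ideal $x'O_\Sigma$ has norm at most $q^{O(1)}$, and it has $\preceq1$ divisors. At this cost we may restrict $\tau$ to $\K_\Sigma^\times$, where now $|\tau|\ge\frac14$.

For such $\tau$, let $a(\tau)$ be $q_0$ times the number of $y\in\rho_1J_\tau$ of length at most $CX/T$ with $y'=1$. Let $b(\tau)$ be the number of $\xi\in\Lambda_\tau$ of length at most $S$ with $\xi'=1$. Both functions are supported in a box \eqref{e:box}, and
\begin{equation}\label{e:ab}
a(\tau)\ll\frac q{q_1}\Bigl(\frac XT\Bigr)^{d''},\qquad\int a\,d\tau\ll D_\K^{1/2}qY^d,\qquad\int b\,d\tau\ll D_\K^{1/2}S^d .
\end{equation}
The first bound follows from the index bound above and \eqref{e:trunc}. For the second, the component of $y$ in $V''$ takes $\ll Y^{d''}/\covol(J/(J\cap V'))$ values, since $\lambda_d(J)\ll Y$. Each value confines $\tau$ to a set of measure $\ll D_\K^{1/2}Y^{d-d''}/\covol(J\cap V')$. The third bound is proved in the same way.

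Given $(r,r')$, Poisson summation with a band-limited majorant bounds the number of $x$ by
\[
\ll|\tau|S^{-d}\,\#\{\xi\in\Lambda_\tau:|\xi|\le S\}\ll|\tau|S^{-d}\Bigl(T_0^{d''}+\sum_{0\ne\xi'\in O_\Sigma}b(\tau\xi')\Bigr).
\]
Here we used $S\rho_1=T_0$ to count the $\xi$ in $V''$. Since $|\tau|\,d^\times\tau\preceq d\tau$, the mean of $\cN(c_\tau)$ is
\[
\preceq D_\K^{-1/2}S^{-d}\biggl(T_0^{d''}\int a\,d\tau+\int b(\tau)\sum_{\substack{0\ne\xi'\in O_\Sigma\\|\tau/\xi'|\ge1/4}}\frac{a(\tau/\xi')}{|\xi'|}\,d\tau\biggr).
\]
In the inner sum, $|\xi'|\le q^{O(1)}$ is the norm of the ideal $\xi'O_\Sigma$. Each ideal has $\preceq1$ contributing generators. Indeed, by \eqref{e:box} their valuations in $\Sigma$ correspond to ideals supported on $\Sigma$ of norm at most $q^{O(1)}$, and each choice of valuations leaves $O((\log q)^d)$ units. So the inner sum is $\preceq\sup a$, and \eqref{e:ab} finishes the proof.
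\end{proof}

\subsection{Summing over the classes}

\begin{proof}[Proof of Proposition \ref{prop:pairs}]
Consider an integral factor of $F$ of degree $d_1\ge1$ and constant term $q_1$. Its $i$th coefficient is $O(q_1T_0^{-i})$, so $q_1\gg T_0^{d_1}$. Its value at $\rho$ divides $q$, and determines the linear coefficient from the others. So the number of such factors is
\[
\preceq\cF(d_1,q_1):=q_1^{d_1-1}T_0^{1-d_1(d_1+1)/2}.
\]
If $\deg F=d-i\ge1$, then $\theta$ lies in one of $O(1)$ classes, each of dimension at least $d^2-(d-i)-i^2$. By Lemma \ref{lem:mass}, the close configurations with a given $F$, covolume $\asymp1$ and $\lambda_1\ge q^{-O(1)}$ have mass
\begin{equation}\label{e:massF}
\preceq P\,(T_0^d/q)^i\big/\cF(d-i,q).
\end{equation}
If $q=q_1q_2$ and $d-i=d_1+d_2$, then
\begin{equation}\label{e:ratio}
\cF(d_1,q_1)\cF(d_2,q_2)\big/\cF(d-i,q)=q_1^{-d_2}q_2^{-d_1}T_0^{d_1d_2+1}.
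\end{equation}

\emph{Case 1: $F=F_1F_2$ with $F_1$ primitive and irreducible of degree $d_1\ge2$, where either $F_2$ is constant, or $F_2$ is linear and $d_1=d-1$.} For a given $q_1$, the mass is $\preceq P(T_0^d/q)^{d''}q_1/q$, by \eqref{e:massF} and \eqref{e:ratio}. Enlarge the domain of integration to all $c_\tau$ with $c$ as in \eqref{e:trunc} and $\frac12\le|\tau|\le2$. By invariance of the mass, we may then replace $\cN$ by the bound of Lemma \ref{lem:switch}. The contribution is
\[
\preceq PE\,(T_0^{d+1}/q)^{d''}+P\,(XT_0^d/q)^{d''}\ll PE,
\]
by \eqref{e:num} and the inequality $E\ge(X/T_0)^{2d}$.

\emph{Case 2: all other $\theta\ne0$.} By \eqref{e:triv} it suffices to show that the mass is $\preceq PT_0^{-d}$. If $F$ is constant, then $\dim\cO\ge2d-2$, and the mass is $\preceq q^{d-1}T_0^{1-d}\le PT_0^{-d}$ by \eqref{e:num}.

Otherwise $F$ is not linear, because $F(0)=F(\rho)$. So it is a product of two nonconstant factors. Using $q_1\gg T_0^{d_1}$ and $q_2\gg T_0^{d_2}$, we bound \eqref{e:ratio} by $O(T_0^{d-i+1-d_1d_2}/q)$. The mass is therefore $\preceq PT_0^{-d_1d_2-2i}$. This suffices if $i\ge1$, or if $d_1,d_2\ge2$.

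The only polynomials left are products of three linear factors when $d=3$. There are $\preceq1$ of these, and $\cF(3,q)\ge T_0^3$, so \eqref{e:massF} suffices.

\emph{Case 3: $\theta=0$.} If $r=r'$, then $y\in\rho_1L$ and there are $O(1)$ values of $x$. Siegel's formula bounds the contribution by $O(q^d(1+Y^d/q))=O(q^d)$.

Now let $r'=tr$ with $t\ne1$. Then $r(y)=t^{-1}-1\ne0$. Write $y=a\rho_1y_0$ with $a\ge1$ and $y_0$ primitive, and write $qx=\rho_2\xi$, so that $\xi\ne0$. Fix $a$, $y_0$ and one of the $q$ values of $r(y_0)$. This determines $t$, and leaves $O(1+Y/S)$ values of $\xi\cdot y_0$.

With $b=\gcd(t-1,q)$ we have $\xi\in b\Lambda^*$, and each $\xi$ comes from at most $b^{d-1}$ choices of $r$. Average over the lattices containing $y_0$ as a primitive vector. The mean number of $\xi$ with a given value of $\xi\cdot y_0$ is $\ll(q/bS)^{d-1}/|y_0|$. So the contribution is
\[
\ll\sum_{a\ge1}\int_{|y_0|\ll Y/a}q\Bigl(1+\frac YS\Bigr)\Bigl(\frac qS\Bigr)^{d-1}\frac{dy_0}{|y_0|}\ll q^d+q^{d-1}E\ll PE ,
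\]
since $q^{d-1}\le P$ by \eqref{e:num}.
\end{proof}

\section{Harmonic analysis on the space of lattice translates}\label{sec:harm}

Write $L^2(\fX_d)=\cH^\circ\oplus\cH^\bullet$, where $\cH^\circ$ consists of the functions of $\Lambda$ alone. Let $\sT_qv(\cA)$ be the mean of $v(q^{-1/d}\cA')$ over the subsets $\cA'\subset\cA$ that are cosets of a sublattice with cyclic quotient of order $q$. For $v\in\cH^\circ$ we have $\nu_q(v)=\sT_qv(\Z^d)$.

We use the following standard facts.
\begin{enumerate}
\item By the theorems of Langlands and of M{\oe}glin and Waldspurger \cite{MW1,MW2}, $\cH^\circ$ is a direct integral of representations unitarily induced from blocks. A block of type $(a,b)$ is built from a unitary cuspidal representation of $\GL_a$, and $\sum ab=d$. Its Satake parameters at $p$ are $\alpha p^{(b-1)/2-t}$, where $0\le t<b$ and $\alpha$ runs over the parameters of the cuspidal representation.
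\item We have $|\alpha|=1$ if $a=1$, $|\alpha|\le p^{1/4}$ if $a=2$ \cite{GJ}, and $|\alpha|\le p^{1/2}$ always \cite{JS}.
\item The eigenvalue of $\sT_{p^t}$ is $p^{-t(d-1)/2}$ times a homogeneous polynomial of degree $t$ in the Satake parameters, with coefficients in $[0,1]$. For $t=1$ this polynomial is $1+O(1/p)$ times their sum \cite[Chapter V]{Mac}.
\end{enumerate}

For $0\le i<d/2$, let $\cH_i^\circ$ be the part of the spectrum with a block of type $(1,d-i)$. Then $\cH_0^\circ$ consists of the constants. The space $\cH_1^\circ$ is the spectrum of the Epstein Eisenstein series. It is stable under $\Lambda\mapsto\Lambda^*$, and is the closure of the set of Siegel transforms
\[
\widetilde w(\Lambda)=\sum_{z\in\Lambda\text{ primitive}}w(z)-\frac1{\zeta(d)}\int w .
\]
For even $w$, Rogers' formula \cite{Rog} gives $\|\widetilde w\|_2^2=2\|w\|_2^2/\zeta(d)$. Hence, if $v\in\cH^\circ$ has mean zero, its projection to $\cH_1^\circ$ is
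\begin{equation}\label{e:palm}
\tfrac12\widetilde w,\quad\text{where $w(z)$ is the mean of $v$ over the lattices with primitive vector $z$.}
\end{equation}

For $v\in\cH^\bullet$ write
\[
v(\Lambda+y)=\sum_{l\ge1}\ \sum_{m\in\Lambda^*\text{ primitive}}v_{l,m}(\Lambda)\,e(lm\cdot y).
\]
A lattice with primitive dual vector $m$ is determined by its slice $\{z\in\Lambda:m\cdot z=1\}$. Rescaling the slice, we regard $v_{l,m}$ as a function on $\fX_{d-1}$. Unfolding gives
\begin{equation}\label{e:planch}
\|v\|_2^2=\frac1{\zeta(d)}\sum_{l\ge1}\int_{\R^d}\|v_{l,m}\|_2^2\,dm .
\end{equation}

For $i<d/2$ we define the space $\cH_i=\cH_i^\circ\oplus\cH_i^\bullet$ of functions of \emph{rank} $i$ recursively. We set $\cH_0^\bullet=0$, and let $\cH_i^\bullet$ consist of the $v\in\cH^\bullet$ for which almost every $v_{l,m}$ has rank $i-1$. These spaces are mutually orthogonal and $\ASL_d(\R)$-invariant. By induction they are also invariant under all Hecke operators of the affine group. Indeed, up to rescaling, such an operator replaces the Fourier coefficient at $(\Lambda,m)$ by a combination of coefficients at $(\Lambda',m)$ with $\Lambda'$ commensurable to $\Lambda$. It therefore acts on the $v_{l,m}$ through Hecke operators in dimension $d-1$. Let $\Pi_i$ be the orthogonal projection onto $\cH_i$.

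\begin{lemma}\label{lem:hecke}
\textup{(i)} Let $0\le j\le d/2$ and let $p$ be prime. If $\Pi_iv=0$ for all $i<j$, then $\|\sT_pv\|_2\ll p^{1/4-j/2}\|v\|_2$.

\textup{(ii)} If $d\ge5$, then $\|\sT_q\|\preceq1/q$ on the complement of $\cH_0^\circ\oplus\cH_1^\circ$ in $\cH^\circ$.

\textup{(iii)} If $d\ge6$ and $\ell$ is a large prime, then $\|\sT_\ell^{-1}\|\ll\ell$ on $\cH_2^\circ$.
\end{lemma}

\begin{proof}
Consider (i) on $\cH^\circ$. Blocks with $a=1$ have $b\le d-j$, blocks with $a=2$ have $b\le d/2\le d-j$, and the other blocks have $b\le d-j-1$. So all parameters have modulus at most $p^{(d-j-1)/2+1/4}$, which gives (i). In (ii) all parameters have modulus at most $p^{(d-3)/2}$. In (iii) one parameter has modulus $\ell^{(d-3)/2}$ and the others have modulus at most $\ell^{(d-5)/2}$.

It remains to prove (i) on $\cH^\bullet$, for $j\ge1$. A primitive dual vector $m$ remains primitive for every sublattice of index $p$ except $\Lambda'=\{z\in\Lambda:p\mid m\cdot z\}$. So with $\eta=(p-1)/(p^d-1)$,
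\[
(\sT_pv)_{l,m}(\Lambda)=(1-\eta)\bigl(\sT_pv_{l,p^{1/d}m}\bigr)(\Lambda)+\eta\,v_{pl,p^{1/d-1}m}(p^{-1/d}\Lambda'),
\]
where $\sT_p$ on the right acts on slices. By \eqref{e:planch}, the second term has norm $O(p^{(1-d)/2})$ as an operator. The first has norm at most $p^{-1/2}$ times the norm for $(d-1,j-1)$. Induction completes the proof.
\end{proof}

\begin{lemma}\label{lem:rank1}
Let $d\ge3$, and let $v$ be a bounded smooth function on $\fX_d$. For $l\ge0$, let $\bar v_l(m)$ be the mean of $(v-\int v)\,e(-lm\cdot y)$ over the grids with primitive dual vector $m$. Put
\[
w_0(m)=\tfrac12\sum_{a\ge1}\mu(a)\bar v_0(am),\qquad w_l(m)=\sum_{a\mid l}\mu(a)\bar v_{l/a}(am)\quad(l\ge1).
\]
Then $\sum_l\|w_l\|_2^2\ll\|v\|_2^2$ and $\Pi_1v=\mathsf Ew$. Here $\mathsf E$ is the bounded map from $L^2$ to $\cH_1$ given on test functions by
\[
\mathsf Ew(\Lambda+y)=\sum_{l\ge0}\sum_{0\ne m\in\Lambda^*}w_l(m)e(lm\cdot y)-\int w_0=\sum_{l\ge0}\biggl(\sum_{\substack{z\in\Lambda+ly\\(z,l)\ne(0,0)}}\check w_l(z)-\int\check w_l\biggr),
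\]
and $\check w$ denotes the inverse Fourier transform.
\end{lemma}

\begin{proof}
Apply \eqref{e:palm} to the dual lattice, together with \eqref{e:planch} and the definition of $\cH_1^\bullet$. Then remove the primitivity of $m$ by M\"obius inversion. Dilation by $a$ has norm $a^{-d/2}$, which is summable. The last equality is Poisson summation.
\end{proof}

\section{Proof of the main theorem}\label{sec:main}

Choose a prime $p\nmid q$, large in terms of $d$, with $p\ll\log q$. Let $1\le T\le T_0$. After increasing $T$ by a factor at most $p^d\preceq1$, we may assume that
\[
\rho=T_0/T=p^{ds}
\]
for an integer $s\ge0$. The projections $\Pi_i$ act on functions on $\fX_d\times\T^d$ through the first variable. Theorem \ref{thm:main} will follow from three estimates.

\begin{proposition}\label{prop:high}
Let $0\le j\le d/2$, and let $v$ be a smooth function on $\fX_d\times\T^d$ with $\Pi_iv=0$ for all $i<j$. Then $\nu_q(v)\preceq\rho^{-j(d-j)/2}\|v\|_T$.
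\end{proposition}

\begin{proposition}\label{prop:one}
If $d\ge4$ and $f$ is $T$-smooth, then $\nu_q(\Pi_1f^\circ)$ and $\nu_q(\Pi_1f^\bullet)$ are $\preceq T^dX^{1-d}$.
\end{proposition}

\begin{proposition}\label{prop:two}
If $d\ge11$ and $f$ is $T$-smooth, then $\nu_q(\Pi_2f^\circ)$ and $\nu_q(\Pi_2f^\bullet)$ are $\preceq\rho^{-\kappa}$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By \eqref{e:num} we have $T^d/q\le T^dX^{1-d}\le\rho^{-\kappa}$. Let $f$ be $T$-smooth with mean zero. By Lemma \ref{lem:mixed} we may replace it by $f^\circ+f^\bullet$, which is annihilated by $\Pi_0$.

Take $j=1$ if $d=3$, $j=2$ if $4\le d\le10$, and $j=3$ if $d\ge11$. Then $j(d-j)/2$ equals $d-2$ in the first two cases and is at least $d+1$ in the third. Apply Propositions \ref{prop:one} and \ref{prop:two} to the components of rank less than $j$. Apply Proposition \ref{prop:high} to the rest, which has $\|\cdot\|_T\ll1$ because the projections commute with derivatives. We obtain
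\[
\nu_q(f)\preceq(T/T_0)^{\kappa'},\qquad\kappa'=\begin{cases}d-2&\text{if }d\le10,\\\kappa&\text{if }d\ge11.\end{cases}
\]
For a general $f$ with $\|f\|_{C_b^k}\le1$, use Lemma \ref{lem:LP} and bound the terms with $T>T_0$ trivially. The error is
\[
\preceq\sum_{T\le T_0}T^{-k}(T/T_0)^{\kappa'}+T_0^{-k}\preceq T_0^{-\min(k,\kappa')}=q^{-\vartheta(d,k)}.\qedhere
\]
\end{proof}

\subsection{The terms of large rank}

\begin{proof}[Proof of Proposition \ref{prop:high}]
\emph{Step 1: a periodic orbit.} Put
\[
G=\SL_d(\R\times\Q_p),\quad\widetilde G=\ASL_d(\R\times\Q_p),\quad K=\SL_d(\Z_p),\quad\widetilde K=\ASL_d(\Z_p),
\]
and let $K(p^t)$ be the principal congruence subgroup. For $r\in\cR_q$, consider the following pair of subsets of $(\R\times\Q_p)^d$:
\[
\fz_r=\Bigl(\{(z/X,z):z\in\Z[1/p]^d,\ r\cdot z\equiv1\bmod q\},\ \ r/q+\Z[1/p]^d\Bigr).
\]
These pairs lie in a single $\widetilde G\times\widetilde G$-orbit of finite volume. By strong approximation, its quotient by $\widetilde K\times\widetilde K$ is $\fX_d\times\fX_d$, and $\fz_r$ maps to $(\cA_r,r/q+\Z^d)$.

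Let $g\in G$ act as $(g,{}^tg^{-1})$. Since $\SL_d(\Z[1/p])$ permutes the $\fz_r$, the formula
\[
\mu_q(\Phi)=\int_{G/\SL_d(\Z[1/p])}\E_r\,\Phi(g\fz_r)\,dg
\]
defines a $G$-invariant probability measure. Fix a bump function $\phi$ of integral $1$ near the identity of $\SL_d(\R)$. Define $\Phi$ on $\fX_d\times\fX_d$ by
\[
\Phi\bigl(g\cA,{}^tg^{-1}(x+\Z^d)\bigr)=\phi(g)\,v(\cA,x)
\]
for $g$ near the identity, and by zero elsewhere. Then $\mu_q(\Phi)=\nu_q(v)$ and $\|\Phi\|_T\ll\|v\|_T$. In its first variable, $\Phi$ lies in the orthogonal complement $\mathcal V$ of $\bigoplus_{i<j}\cH_i$.

If $j=0$, increase $T$ to $T_0$, put $\Psi=\Phi$ and $\rho_1=\rho_2=1$, and go to Step 4. Otherwise we proceed as follows.

\emph{Step 2: a spectral projection on the first factor.} Write $\Q_p^d=\Q_p^j\oplus\Q_p^{d-j}$. The maps $(z_1,z_2)\mapsto(z_1+Bz_2+b,z_2)$ form an abelian group, and we write $u(B)$ for the map with $b=0$. Its characters are indexed by $j\times(d-j+1)$ matrices $(\Xi\ \xi)$. The spectral measure of a $\widetilde K$-fixed vector is supported on integral matrices.

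Let $Q$ be the spectral projection onto the integral matrices of rank $j$ modulo $p$. It commutes with integral translations and with the block diagonal elements of $K$. On $\widetilde K$-fixed vectors it is a finite combination of maps with $p(B\ b)$ integral, so it produces vectors fixed by $K(p^2)\ltimes\Z_p^d$. Hence $D=\int_KgQ\,dg$ is a self-adjoint Hecke operator, and it preserves $\mathcal V$.

We claim that $D\ge\frac12$ on $\mathcal V$. Let $w\in\mathcal V$ be a unit vector. A matrix has rank less than $j$ modulo $p$ exactly when one of at most $2p^{j-1}$ combinations of its rows vanishes. By symmetry, each of these events has the same spectral mass as the vanishing of the first row. That mass is the mean of $\langle gw,w\rangle$ over the maps
\[
g:z\mapsto z+p^{-1}(\beta\cdot z_2+b)e_1,\qquad\beta,\,b\bmod p.
\]
For $\beta\ne0$ these maps lie in $\widetilde K\diag(p^{-1},p,1,\dots,1)\widetilde K$, so they give a common value $\varphi$.

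Now expand $\|\sT_pw\|_2^2$ as a mean over pairs of affine hyperplanes modulo $p$. Non-parallel pairs give $\varphi$, and the parallel pairs together contribute a nonnegative amount. So $\varphi\le2\|\sT_pw\|_2^2$. By Lemma \ref{lem:hecke},
\[
1-\langle Dw,w\rangle\le2p^{j-1}\bigl(p^{j-d}+2\|\sT_pw\|_2^2\bigr)\ll p^{-1/2},
\]
which proves the claim.

Next, for $\widetilde K$-fixed vectors $w$ and $w'$,
\begin{equation}\label{e:orth}
\langle u(B)Qw,Qw'\rangle=0\qquad\text{unless $pB$ is integral.}
\end{equation}
To see this, let $g\in\GL_{d-j}(\Z_p)$ be congruent to $1$ modulo $p$, and let $\gamma\in p\Z_p^{d-j}$ be a row vector. Since $p\nmid d$, a scalar multiple of $\diag(I_j,{}^tg)$ lies in $K$. So the $\Xi$-marginal of the spectral measure of $(Qw,Qw')$ equals the image of that measure under $(\Xi\ \xi)\mapsto\Xi g+\xi\gamma$. As $(\Xi\ \xi)$ has an integral right inverse, $\Xi g+\xi\gamma$ is uniformly distributed in the class of $\Xi$ modulo $p$ when $(g,\gamma)$ varies. The marginal is therefore invariant under translation by multiples of $p$, which gives \eqref{e:orth}.

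\emph{Step 3: amplification.} Put $\rho_1=p^{(d-j)s}$, $\rho_2=p^{js}$ and $a=\diag(\rho_1I_j,\rho_2^{-1}I_{d-j})\in\SL_d(\Q_p)$. Define
\[
\Psi=a\,\E_B\,u(B)\,(QD^{-1}\otimes1)\Phi ,
\]
where the mean is over the $B$ with $\rho B$ integral, and $a$ and $u(B)$ act on both factors. The measure $\mu_q$ is $G$-invariant, and $\Phi$ is $K$-invariant in its second variable. Together with \eqref{e:orth}, this gives
\begin{equation}\label{e:Psi}
\mu_q(\Psi)=\mu_q\bigl((DD^{-1}\otimes1)\Phi\bigr)=\nu_q(v),\qquad\|\Psi\|_T\ll(p/\rho)^{j(d-j)/2}\|v\|_T .
\end{equation}
Since $au(B)=u(\rho B)a$, the function $\Psi$ is invariant under
\[
\bigl(K(p^2\rho)\ltimes\rho_1\Z_p^d\bigr)\times\bigl(K(p^2\rho)\ltimes\rho_2\Z_p^d\bigr).
\]
The points of the periodic orbit in its support have the form $g\fz_r$ with $g_\infty$ bounded and $g_p\in KaK$. The unimodular lattice
\[
\Lambda=g_\infty\{z\in\Z[1/p]^d:g_pz\in\Z_p^d\}
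\]
lies between $\rho_2g_\infty\Z^d$ and $\rho_1^{-1}g_\infty\Z^d$, so it satisfies \eqref{e:trunc}.

\emph{Step 4: Cauchy--Schwarz.} Let $\cB$ be the product of the compact group above with the symmetric ball of radius $1/T$ in $\ASL_d(\R)^2$. Then $(\vol\cB)^{-1}\preceq T_0^{2d^2-2}(TT_0)^d$. Put $\Psi^*(\fz)=\sup_{b\in\cB}|\Psi(b\fz)|$. The Sobolev inequality on the ball gives $\|\Psi^*\|_2\ll\|\Psi\|_T$.

Let $\mu'$ be the restriction of $\mu_q$ to the support of $\Psi$. Bounding $|\Psi(\fz)|$ by the mean of $\Psi^*$ over $\cB\fz$, we get
\[
|\mu_q(\Psi)|^2\ll\frac{\|\Psi\|_T^2}{\vol\cB}\iint\#\{b\in\cB^2:b\fz=\fz'\}\,d\mu'(\fz)\,d\mu_q(\fz').
\]
For $\fz=g\fz_r$, the elements $b$ that take $\fz$ into the periodic orbit form cosets $Gb_0$. Each coset that meets $\cB^2$ contributes $O(T_0^{1-d^2}q^{-d})$ to the integral over $\fz'$.

Choose $b_0$ so that its second component is a translation. Then $b_0g\fz_r=g\fz_{r'}$ for some $r'$. So $b_0$ comes from an affine map $z\mapsto hz+y$ and a translation $x$, both rational with respect to $\Lambda$. At the real place, $h-1$, $y/X$ and $x$ are $O(1/T)$. At $p$, the elements $h-1$, $y$ and $x$ are divisible by $\rho$, $\rho_1$ and $\rho_2$ respectively. Thus $(r,r',y,x)$ is a solution for the close configuration $(\Lambda,\ker r,(h-1)/\rho)$. Proposition \ref{prop:pairs} now gives
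\[
|\mu_q(\Psi)|^2\preceq\|\Psi\|_T^2\cdot T_0^{d^2-1}(TT_0)^d\,q^{-2d}\cdot(q\rho)^d=\|\Psi\|_T^2 ,
\]
and \eqref{e:Psi} completes the proof.
\end{proof}

\subsection{The terms of rank one}

\begin{proof}[Proof of Proposition \ref{prop:one}]
We may assume that $f$ has mean zero. Write $\Pi_1f^\circ=\frac12\widetilde w$ as in \eqref{e:palm}, and split $w$ smoothly into dyadic pieces $w_R$ supported on $|z|\asymp R$. The series $\sum_R\widetilde w_R$ converges in every Sobolev norm, hence pointwise. The $L^\infty$ and $L^2$ bounds for the derivatives of $w$ give
\[
\partial^\alpha w_R\ll(T/R)^{|\alpha|}\gamma_R,\qquad\gamma_R=\min\bigl(1,(T/R)^{d/2}\bigr).
\]

The probability that $r\cdot z\equiv0$ depends only on $\gcd(z,q)$ and is $O(\gcd(z,q)/q)$. Write it as $\sum_{b\mid\gcd(z,q)}\beta(b)$. Then $\beta(b)\preceq b/q$, and averaging over $z$ gives $\sum_{b\mid q}\beta(b)b^{-d}=1/q$. Hence
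\begin{equation}\label{e:rank1}
\nu_q(\widetilde w_R)=\sum_{b\mid q}\beta(b)\sum_{a\ge1}\mu(a)\Delta_R\Bigl(\frac{ab}X\Bigr),\qquad\Delta_R(\eta)=\sum_{z\in\Z^d}w_R(\eta z)-\eta^{-d}\int w_R .
\end{equation}
Trivially $\Delta_R(\eta)\ll\gamma_R(R/\eta)^d$. For $\eta\le R/T$, Poisson summation gives $\Delta_R(\eta)\ll\gamma_RT^d$. Therefore
\begin{equation}\label{e:dom}
\sum_{a\ge1}|\Delta_R(ab/X)|\ll\gamma_RR\,T^{d-1}X/b .
\end{equation}
Since $\sum_R\gamma_RR\ll T$, this proves the bound for $f^\circ$.

By Lemma \ref{lem:rank1},
\[
\Pi_1f^\bullet=\sum_{l\ge1}\sum_{m\ne0}w_l(m,x)e(lm\cdot y),
\]
where $w_l\ll l^\eps$, with rapid decay for $l|m|>T$. By Lemma \ref{lem:count}, the terms with $|m|\ll1/X$ contribute $\preceq TX^{1-d}$. Split the rest smoothly into ranges $|m|\asymp M\ge1/X$, and expand in $x$. Up to negligible terms we obtain weights $w=w_{l,n,M}$ with $lM\preceq T$ and $0<|n|\preceq T$, and $\sum_{l,n}\|w\|_2^2\ll1$. By Poisson summation, each weight contributes
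\[
\sum_{z\in\Z^d}c(z)\check w(z/X),\qquad c(z)=\E_r\,1_{r\cdot z\equiv l}\,e(n\cdot r/q).
\]
Only $|z|\preceq XT/M\le X^3$ matters.

Detecting the congruence by additive characters and using \eqref{e:ram}, we find
\[
c(z)\ll\sum_{b\mid q}(b/q)^d\,b^{-1}\#\{u\bmod b:uz+n\equiv0\bmod b\}.
\]
The last count is at most $\gcd(n)$, and vanishes unless $z\wedge n\equiv0\bmod b$. The solutions of this congruence in a cube of side $b/(4|n|)$ are collinear. So a cube of side $B\ge1$ contains $\ll B+b(B|n|/b)^d$ solutions. If $B\preceq X^3$, the sum of $|c(z)|$ over such a cube is thus
\[
\preceq\gcd(n)\bigl(B/q+(BT/q)^d\bigr)\preceq\gcd(n)B/q,
\]
because $BT^{d/(d-1)}\preceq X^4\le q$.

Tile $\R^d$ by cubes of side $X/M$. As $\check w$ is band-limited, the squares of the suprema of $|\check w(\cdot/X)|$ on these cubes sum to $O(M^d\|w\|_2^2)$. Use the last bound with $B=X/M$ and with $B\preceq XT/M$. By Cauchy--Schwarz, the contribution of $w$ is
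\[
\preceq\frac{\gcd(n)}q\Bigl(\frac XM\cdot\frac{XT}M\cdot M^d\Bigr)^{1/2}\|w\|_2 .
\]
Cauchy--Schwarz in $(l,n)$ gives a total of $\preceq X^{1-d}T^{1+d/2}M^{(d-3)/2}\preceq X^{1-d}T^d$.
\end{proof}

\subsection{The terms of rank two}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Let $v=\Pi_2f^\circ$, and choose a sufficiently large prime $\ell\asymp T^{N/d}$. Apply Proposition \ref{prop:high} with modulus $\ell$ and $j=0$. By Lemma \ref{lem:hecke},
\[
\nu_q(v)=\nu_\ell(\sT_\ell^{-1}\sT_qv)\preceq\ell/q\ll\rho^{-N/d}\le\rho^{-\kappa}.
\]
We turn to $\Pi_2f^\bullet$.

\emph{Step 1: a truncated expansion.} Give the set $\{(m,z'):m\cdot z'\in\Z\}$ the measure $\sum_{l'\in\Z}\delta_0(m\cdot z'-l')\,dm\,dz'$. We claim that $\Pi_2f^\bullet$ differs from a function
\begin{equation}\label{e:two}
\sum_{l\ge1}\ \sum_{m\in\Lambda^*}\ \sum_{0\ne z'\in\Lambda}\omega_l(m,z',x)\,e(lm\cdot y)
\end{equation}
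by a function of rank two with $\|\cdot\|_T\preceq\rho^{(3-d)/2}$, where:
\begin{enumerate}
\item[(a)] $\sum_l\|\omega_l\|_T^2\ll1$;
\item[(b)] $\omega_l$ vanishes for $|m|\le1/\rho$, and decays rapidly for $l|m|>T$ and for $|z'|>X^2$;
\item[(c)] $\omega_l$ has integral zero over $x$, and over each hyperplane $\{z':m\cdot z'=l'\}$.
\end{enumerate}
By Proposition \ref{prop:high} with $j=2$, the difference then contributes $\preceq\rho^{-(d-2)-(d-3)/2}\le\rho^{-\kappa}$.

To prove the claim, apply Lemma \ref{lem:rank1} in dimension $d'=d-1$ to each $f^\bullet_{l,m}$, and call the new variables $l'$ and $m'$. For fixed $(m,m')$, Bessel's inequality shows that the means in that lemma have bounded square sum over $(l,l')$. Only $|m|\preceq T$ matters. So, with $\eta=\rho^{-1}T^{-d/d'}$, their $L^2$ norm on $|m'|\ll a\eta$ is $\preceq\min(1,(a/\rho)^{d'/2})$. Smoothly removing $|m'|\ll\eta$ from the weights therefore costs
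\[
\preceq\sum_{a\ge1}a^{-d'/2}\min\bigl(1,(a/\rho)^{d'/2}\bigr)\ll\rho^{(3-d)/2}.
\]
The same holds in the norm $\|\cdot\|_T$, because the construction is equivariant and the cutoff has bounded derivatives under the group.

Now use the second formula for $\mathsf E$. The integrals in it vanish, since the weights vanish near $m'=0$. Its summation variables $(l',z)$, with $z\in m^\perp$, correspond to the lattice vectors
\[
z'=l'm/|m|^2+|m|^{1/d'}z .
\]
Integration by parts along the stabiliser of $m$ gives rapid decay once $|z|$ or $l'|m|^{-d/d'}$ exceeds $T/\eta$. Hence there is rapid decay once $|z'|$ exceeds $T^{d/d'}/\eta\le T_0^{2d/d'}\le X^2$.

So far $m$ is primitive. To remove this condition, replace $\omega_l(m,z')$ by $\sum_{a\mid l}\mu(a)\omega_{l/a}(am,z')$. The $a$th term is an operator of norm at most $a^{(1-d)/2}$, and it preserves (c). Before this replacement, Parseval's identity bounds the norm of the weights on $|m|\le M$ by $O(M^{d/2})$. So afterwards, removing $|m|\ll1/\rho$ costs
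\[
\ll\sum_{a\ge1}a^{(1-d)/2}\min\bigl(1,(a/\rho)^{d/2}\bigr)\ll\rho^{(3-d)/2}.
\]
This proves the claim.

\emph{Step 2: Poisson summation in $m$.} Expand \eqref{e:two} in $x$, and split it smoothly into ranges $|m|\asymp M$. Fix $l$, $n$ and $M$ with $1/\rho\ll M\preceq T/l$ and $0<|n|\preceq T$. Normalise the corresponding weight $\omega$ by $\|\omega\|_T=1$. By (a), it suffices to bound its contribution and then take the $\ell^2$ norm of that bound over $(l,n)$. Put
\[
n_0=n/\gcd(n),\qquad Z=XT/M\ll X^2,\qquad W=(M^{d-1}X)^{1/2}.
\]
From now on we rescale $z'$ by $X$. Let $d_{z'}m=\sum_{l'}\delta_0(m\cdot z'/X-l')\,dm$, and define
\[
w(z,z')=\int\omega(m,z'/X)\,e(m\cdot z/X)\,d_{z'}m .
\]
Poisson summation on $\R^d/\Z z'$ turns the contribution of $\omega$ into
\begin{equation}\label{e:zz}
\sum_{0\ne z'\in\Z^d}\ \sum_{z\in\Z^d/\Z z'}c(z,z')w(z,z'),\qquad c(z,z')=\E_r\,1_{r\cdot z\equiv l}\,1_{r\cdot z'\equiv0}\,e(n\cdot r/q).
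\end{equation}
The action of the stabiliser of $z'$ shows that $\omega$ is smooth at scale $M/T$ along each hyperplane in $m$. Hence only the terms with $\operatorname{dist}(z,\R z')\preceq Z$ and $|z'|\preceq X^3$ matter.

Let $\Omega(z')=\sum_\cD T^{-\deg\cD}\|(\cD\omega)(\cdot,z'/X)\|_{L^2(d_{z'}m)}$. Cauchy--Schwarz gives
\[
w(z,z')\ll W(1+|z'|^{-1})\,\Omega(z').
\]
The normalisation of $\omega$ and the Sobolev inequality at scale $|z'|/T$ give
\begin{equation}\label{e:Omega}
\int\Omega^2\ll X^d,\qquad\Omega(z')\ll\Bigl(\frac{XT}{|z'|}\Bigr)^{d/2},\qquad\sum_{\substack{z'\in b\Z^d\\|z'|\asymp bR}}\Omega(z')^2\ll\Bigl(\frac Xb\Bigr)^d\Bigl(1+\frac TR\Bigr)^d .
\end{equation}

\emph{Step 3: the terms with $n\notin\Q z+\Q z'$.} Here $\gcd(uz+u'z'+n)$ divides both $z\wedge z'\wedge n$ and, if $z$ is parallel to $z'$, also $z'\wedge n$. So it is $\preceq X^5T$ for all integers $u,u'$. By \eqref{e:ram}, $c(z,z')\preceq(X^5T/q)^d$.

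For each $z'$ there are $\preceq Z^{d-1}X^3$ relevant $z$. Also $\sum_{z'}\Omega(z')\preceq X^{2d}$ and $ZM^{1/2}\ll X^2$. Hence $\sum|w|\preceq X^{4d+3/2}$. There are $\preceq XT^d$ pairs $(l,n)$, so for $d\ge11$ these terms contribute in total
\[
\preceq X^{(9-d)d+2}\,T^{3d/2}\le(T^dX^{1-d})^2\le\rho^{-\kappa}.
\]

\emph{Step 4: the terms with $z'=\alpha n_0$.} We undo the Poisson summation. Replacing $r$ by $ur$, where $u\equiv1\bmod\gcd(\alpha,q)$, does not change $e(n\cdot r/q)$ when $r\cdot z'\equiv0$. By \eqref{e:ram}, averaging over $u$ gains a factor $\preceq|\alpha|\,l\,b(m)/q$.

If $b(m)=q/t$, then $m\in(X/t)\Z^d$. The probability that $m\in\Lambda_r^*$ and $r\cdot z'\equiv0$ is then $\ll t^{1-d}|\alpha|t/q$. So $z'$ contributes
\[
\preceq\frac{\alpha^2l}q\sum_{t\mid q}t^{1-d}\sum_{\substack{m\in(X/t)\Z^d\\m\cdot z'/X\in\Z}}|\omega(m,z'/X)| .
\]
The relevant $m$ lie on $O(|z'|)$ hyperplanes, each of which contains $O((tM/X)^{d-1})$ of them. By Cauchy--Schwarz and the Sobolev inequality on the hyperplanes, the inner sum is
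\[
\ll(tM/X)^{d-1}(T/M)^{(d-1)/2}|z'|X^{-1/2}\,\Omega(z').
\]
By \eqref{e:Omega} the sum over $\alpha$ converges, and is
\[
\preceq lX^{(1-3d)/2}M^{(d-1)/2}T^{d-1/2}|n_0|^{1-d/2}.
\]
Since $\sum_ll^2\preceq(T/M)^3$ and $\sum_n|n_0|^{2-d}\preceq T^2$, the total is $\preceq X^{1/2}(T/X)^{3d/2}\le\rho^{-\kappa}$.

\emph{Step 5: the remaining terms.} Now $z$ and $z'$ span a plane containing $n$, and $z'\notin\Q n$. We can write uniquely
\[
z'=\alpha'n_0+\beta'\xi,\qquad z\equiv\alpha n_0+\beta\xi\bmod z',\qquad0\le\alpha',\beta<\beta',\qquad U=\alpha\beta'-\alpha'\beta\ne0,
\]
where $\xi\in\Z^d$ is primitive modulo $n_0$. Since $(n_0,\xi)$ extends to a basis of $\Z^d$, the coefficient $c(z,z')$ does not depend on $\xi$. If it is nonzero, the image of $r\mapsto(r\cdot z,r\cdot z')$ contains $(l,0)$, and so has index at most $l\gcd(z')$. Thus
\begin{equation}\label{e:c}
c(z,z')\ll l\gcd(\alpha',\beta')/q^2 .
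\end{equation}

Fix $\alpha,\beta,\alpha',\beta'$, which we may take to be at most $q^{O(1)}$. Put
\[
\varphi(\xi)=w(\alpha n_0+\beta\xi,\ \alpha'n_0+\beta'\xi).
\]
The first argument equals $(\beta z'+Un_0)/\beta'$. So the phase in the definition of $w$ depends on $z'$ only through $l'$, and (c) gives $\int\varphi=0$. Let $|\xi|_\perp=\operatorname{dist}(\xi,\R n_0)$. The action of the stabiliser of $n_0$ shows that $\varphi$ is smooth at scale $|\xi|_\perp/T$.

Detect the primitivity of $\xi$ by M\"obius inversion over the lattices $\Gamma_a=a\Z^d+\Z n_0$, with $a\le q^{O(1)}$. After a smooth cutoff to $|\xi|_\perp\ge q^\eps aT$, Poisson summation replaces the sum over $\Gamma_a$ by $a^{1-d}$ times the integral, with negligible error. As $\int\varphi=0$, the sum over $\Gamma_a\setminus\Z n_0$ is bounded, up to that error, by
\[
\sum_{\xi\in\Gamma_a,\ 0<|\xi|_\perp\preceq aT}|\varphi(\xi)|+a^{1-d}\int_{|\xi|_\perp\preceq aT}|\varphi(\xi)|\,d\xi .
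\]

For given $\xi$ and $z'$, only $0<|U|\preceq Z|z'|/|n_0\wedge\xi|$ matters. This leaves $\preceq Z|z'|/|n_0\wedge\xi|$ pairs $(\alpha,\beta)$. Let $h(z')$ be the covolume of the lattice of integer points in the plane spanned by $n$ and $z'$. In the discrete sum, $h(z')\le|n_0\wedge\xi|/a\preceq T|n_0|$. Each $z'$ arises from $\preceq1$ triples $(a,\alpha',\beta')$, because $a\beta'$ divides $n_0\wedge z'$. By \eqref{e:c}, the remaining terms of \eqref{e:zz} are therefore $\preceq lq^{-2}WZ(S_1+S_2)$, where
\begin{align*}
S_1&=\sum_{h(z')\preceq T|n_0|}\frac{\gcd(z')\,|z'|\,\Omega(z')}{h(z')},\\
S_2&=\sum_{a,\beta'\ge1}\ \sum_{0\le\alpha'<\beta'}\frac{\beta'}{a^{d-1}}\int_{|\xi|_\perp\preceq aT}\frac{(1+|z'|)\,\Omega(z')}{|n_0|\,|\xi|_\perp}\,d\xi .
\end{align*}
Put $A=(XT)^{d/2}/|n_0|$. We show that
\begin{equation}\label{e:S}
S_1+S_2\preceq A\,T^{2d/(d-2)} .
\end{equation}

In $S_1$, take the terms with $\gcd(z')=b$ and $|z'|\asymp bR$. If $R\le T$, Cauchy--Schwarz and \eqref{e:Omega} give $\preceq b^{2-d/2}T(XT)^{d/2}\preceq b^{2-d/2}AT^2$.

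Let $R=tT$ with $t\ge1$. For any $y\ge0$, there are $O(|n_0|(1+y)^{d-1})$ rational planes through $n$ with $h\le y|n_0|$. Each of them contains $\preceq R^2/h$ of the vectors $z'/b$. Hence
\[
\sum_{z'}h(z')^{-i}\preceq R^2T^{d-2-i}|n_0|^{-i}\qquad(i=1,2).
\]
Use Cauchy--Schwarz with $i=2$, or the pointwise bound in \eqref{e:Omega} with $i=1$. We obtain
\[
\preceq b^{2-d/2}A\min\bigl(t^2,\ t^3(T/t)^{d/2}\bigr)\le b^{2-d/2}A\,T^{2d/(d-2)},
\]
and the sum over $b$ converges.

In $S_2$, the range $1+|z'|\asymp tT$ confines $\xi$ to a cylinder of radius $\preceq aT$ and length $O(tT/\beta')$. The same two methods bound $a^{1-d}$ times the integral by
\[
\preceq A(a\beta')^{-(d+1)/2}t^{3/2}\qquad\text{and, for }t\ge1,\qquad\preceq A(a\beta')^{-1}t^2(T/t)^{d/2}.
\]
For $t\le T$ use the first bound. For $t>T$ use their geometric mean with weights $\frac23$ and $\frac13$. In both cases the result is $\preceq A(a\beta')^{-4}T^2$, so $S_2\preceq AT^2$. This proves \eqref{e:S}.

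Finally, $\sum_ll^2\preceq(T/M)^3$ and $\sum_n|n_0|^{-2}\preceq T^{d-2}$. The total contribution of this step is thus
\[
\preceq q^{-2}WZ\,(XT)^{d/2}\,T^{2d/(d-2)}(T/M)^{3/2}T^{d/2-1}\preceq(T/X)^{3(d-1)/2}\,T^{2d/(d-2)} .
\]
We have $X/T_0=T_0^{(2d-1)/d^2}$, and $\frac{3(d-1)(2d-1)}{2d^2}\ge\frac{2d}{d-2}$ for $d\ge11$. So the last expression is at most $\rho^{-3(d-1)/2}\le\rho^{-\kappa}$.
\end{proof}

\section{Optimality of the exponent}\label{sec:opt}

\begin{proof}[Proof of Theorem \ref{thm:opt}]
(i) Divide a fixed coordinate cube into at least $2q^d$ equal cubes of side $\asymp1/T_0$. At least half of them contain none of our points in their interior. Place a nonnegative bump of height $T_0^{-k}$ in each of these. The resulting function has $\|f\|_{C_b^k}\ll1$ and integral $\gg T_0^{-k}$, and it vanishes at all the points.

(ii) Choose a smooth compactly supported function $f$ of $\Lambda$ alone with $\Pi_1f\ne0$. After a translation, $(\Pi_1f)(\Z^d)\ne0$. Let $q=\ell^d$ with $\ell$ prime, so that $X=\ell$. By Lemma \ref{lem:hecke}(ii) and the Sobolev inequality at $\Z^d$,
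\[
\nu_q(f)-\int f=\nu_q(\Pi_1f)+O(q^{-1+\eps}).
\]

We apply \eqref{e:rank1} with $T=1$. Here $\beta(b)\ll b/q$ and $\beta(\ell)\sim\ell/q$. Fix $R$. The function $\Delta_R$ extends continuously to $[0,\infty)$ and is $O(\eta^{-d})$. So the term $b=1$ is $o(\ell/q)$, by the prime number theorem in the form $\sum_{a\le x}\mu(a)=o(x)$. The terms with $b\ge\ell^2$ are $O(\ell^{2-d}/q)$. The term $b=\ell$ equals $\beta(\ell)\widetilde w_R(\Z^d)$. By \eqref{e:dom} and dominated convergence we may sum over $R$, which gives
\[
\nu_q(f)-\int f=\bigl((\Pi_1f)(\Z^d)+o(1)\bigr)\,q^{-1+1/d}.\qedhere
\]
\end{proof}

\end{document}
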